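\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\wt}{\operatorname{wt}}
\begin{document}

\title{Matching-Different Permutations Miss the Parity Bound\\ by an Unbounded Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two permutations of the vertices of a graph collide if some position holds adjacent vertices in them. For a bipartite graph with sides of sizes $a$ and $n-a$, a pairwise colliding family has at most $\binom{n}{a}$ members. K\"orner and Malvenuto conjectured that the path attains this parity bound. We consider the same question for the perfect matching and answer it in the negative: every pairwise colliding family has size $o\big(\binom{n}{n/2}\big)$. More generally, the parity bound is off by an unbounded factor whenever the deletion of boundedly many vertices leaves many isolated edges. This includes a family of trees with perfect matchings. The proof uses a Ramsey argument to pass to a sparser graph, and then constructs an explicit orthonormal representation of that graph. The saving grows very slowly, and the conjecture for the path remains open.
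\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{olliding} permutations were first studied by K\"orner and Malvenuto \cite{KM}. They asked for the largest number of permutations of $\{1,\dots,n\}$ such that any two of them have consecutive integers in some position. Two such permutations cannot have their odd entries in the same set of positions, so the number is at most $\binom{n}{\lfloor n/2\rfloor}$. They conjectured that this bound is exact. The conjecture has been verified for $n\le 9$ (see \cite{Ellis}), while the best general construction that we know of has about $1.8155^n$ members \cite{Brightwell}.

The question makes sense for any graph $\mathsf{G}$ in place of the path \cite{KMS,GKZ}. Write $F(\mathsf{G})$ for the corresponding maximum. If $\mathsf{G}$ is bipartite with sides of sizes $a$ and $n-a$, the same argument gives $F(\mathsf{G})\le\binom{n}{a}$. We call this the \emph{parity bound}. Complete bipartite graphs attain it. Golowich, Kim and Zhou \cite{GKZ} showed that its exponential order is correct for some balanced bipartite graphs of maximum degree $O(\log n)$. For the related problem of triangle-different Hamiltonian paths, the analogous bound is exact \cite{KS}.

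The sparsest natural test case is the perfect matching $\mathsf{M}_n$, which is obtained from the path by deleting every second edge. K\"orner, Malvenuto and Simonyi \cite{KMS} studied a matching of $\ell$ edges with arbitrarily many isolated vertices added, and showed that the maximum lies between $3^\ell$ and $4^\ell$. Matchings were studied further in \cite{GKZ}. Without isolated vertices, the upper bound $4^\ell$ is weaker than the parity bound $\binom{2\ell}{\ell}$. We are not aware of any earlier upper bound on $F(\mathsf{M}_n)$ of smaller order than the parity bound.

\subsection{Connections with Zero-Error Information Theory}
A pairwise colliding family is a zero-error code in the sense of Shannon \cite{Shannon}, in which every codeword uses every input letter exactly once. The parity bound is the analogue of Shannon's fractional packing bound.

For the matching there is a second description. Record, for each edge, the ordered pair of positions of its two ends. Two permutations collide on that edge when the first entry of one pair is the second entry of the other. A code is therefore a clique in a power of a shift graph. We will use the method of Lov\'asz \cite{Lovasz}, but we apply it to a sparser graph derived from the shift graph.

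\subsection{Our contribution}
We show that $F(\mathsf{M}_n)=o\big(\binom{n}{n/2}\big)$ (Corollary \ref{cor:matching}). This follows from a statement about all bipartite graphs (Theorem \ref{thm:main}): if deleting a bounded set of vertices leaves many isolated edges, then only a small fraction of the parity bound can be attained, whatever the rest of the graph is. As a consequence, the analogue of the K\"orner--Malvenuto conjecture fails by an unbounded factor for some trees with perfect matchings (Corollary \ref{cor:tree}).

The proof considers the codewords that agree with a random parity pattern except on $r$ edges. Counting the codewords close to a random pattern is an idea that we borrow from the work of Bhandari and Khetan on trifferent codes \cite{BK}. By Ramsey's theorem, the $r$ exceptional edges can be moved without changing which collisions occur. This step is in the spirit of the canonical Ramsey theorem \cite{ER}. Comparing a codeword with its own moved copies then restricts its possible collisions with the other codewords. Under these restrictions we prove a packing inequality (Theorem \ref{thm:packing}), which a dense code violates by a factor exponential in $r$.

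We fall short in two respects. First, we do not decide the K\"orner--Malvenuto conjecture itself; Section \ref{sec:future} explains why the argument does not apply to the path. Second, our saving tends to infinity extremely slowly, so we do not improve the exponential order of the upper bound on $F(\mathsf{M}_n)$.

Section \ref{sec:def} fixes the terminology and Section \ref{sec:results} states the results. Open questions are collected in Section \ref{sec:future}, and the proofs are in Section \ref{sec:proofs}. The two classical facts that we use are stated in Appendix \ref{app}.

\section{Definitions and Notations}\label{sec:def}
Throughout, $\mathsf{G}$ is a bipartite graph on $n$ vertices with sides $\mathcal{U}$ and $\mathcal{V}$, where $|\mathcal{U}|=a$. The elements of $[n]=\{1,\dots,n\}$ are called \emph{positions}. An edge is written as $(u,v)$ with $u\in\mathcal{U}$ and $v\in\mathcal{V}$.

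\begin{definition}{\bf Codes}\\
A \emph{word} is a bijection $\pi$ from the vertices of $\mathsf{G}$ to $[n]$, so that $\pi(u)$ is the position of $u$. For an edge $g=(u,v)$ put $\pi(g)=(\pi(u),\pi(v))$. Two ordered pairs of positions \emph{cross}, written $(P,Q)\bowtie(P',Q')$, if $P=Q'$ or $Q=P'$. Words $\pi$ and $\sigma$ \emph{collide on $g$} if $\pi(g)\bowtie\sigma(g)$. A \emph{code} is a set of words in which any two distinct words collide on some edge. The largest size of a code is $F(\mathsf{G})$.
\end{definition}

\begin{definition}{\bf Isolated Edges}\\
Let $\mathcal{X}$ be a set of vertices. An edge is \emph{$\mathcal{X}$-isolated} if its two ends form a connected component of $\mathsf{G}-\mathcal{X}$.
\end{definition}

In the remaining definitions, each position is colored red or blue.

\begin{definition}{\bf Misplaced Vertices and Types}\\
A vertex is \emph{misplaced} in a word if it belongs to $\mathcal{U}$ and has a blue position, or belongs to $\mathcal{V}$ and has a red position. An ordered pair of distinct positions is \emph{correct} if its colors are (red, blue). Otherwise it has a \emph{type}:
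$$\alpha=(\text{blue},\text{blue}),\qquad \beta=(\text{red},\text{red}),\qquad \gamma=(\text{blue},\text{red}).$$
The types have the \emph{weights}
$$w_\alpha=w_\beta=\frac{30}{73},\qquad w_\gamma=\frac{3}{13}.$$
\end{definition}

What matters about these weights is that their sum exceeds one:
\begin{equation}\label{eq:Lambda}
\Lambda:=w_\alpha+w_\beta+w_\gamma=\frac{999}{949}>1 .
\end{equation}

\begin{definition}{\bf States}\label{def:state}\\
A \emph{state} is a triple $(e,c^+,c^-)$ of ordered pairs of distinct positions such that $e$ is not correct, $c^+$ and $c^-$ are correct, and
\begin{equation}\label{eq:self}
e\bowtie c^+\quad\text{or}\quad e\bowtie c^- .
\end{equation}
The type and the weight of a state are those of $e$. Two states $(e,c^+,c^-)$ and $(\bar e,\bar c^+,\bar c^-)$ are \emph{separated} if all three of the following conditions hold:
\begin{itemize}
\item[(S1)] $e\bowtie\bar e$;
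\item[(S2)] $e\bowtie\bar c^+$ or $\bar e\bowtie c^-$;
\item[(S3)] $\bar e\bowtie c^+$ or $e\bowtie\bar c^-$.
\end{itemize}
The weight of a sequence of states is the product of the weights of its entries.
\end{definition}

\begin{example}\label{ex:triangle}
Let the positions $1,2,3$ be blue. The pairs $(1,2)$, $(2,3)$ and $(3,1)$ have type $\alpha$ and cross each other. Their total weight is $90/73>1$. Hence Theorem \ref{thm:packing} below would be false if separation meant only (S1).
\end{example}

\section{Main Results}\label{sec:results}

\begin{theorem}{\bf Many isolated edges defeat the parity bound}\label{thm:main}\\
For every integer $k\ge0$ and every $\epsilon>0$ there is an integer $m_0$ with the following property. Let $\mathsf{G}$ be a bipartite graph with sides of sizes $a$ and $n-a$, and let $\mathcal{X}$ be a set of at most $k$ vertices. If $\mathsf{G}$ has at least $m_0$ edges that are $\mathcal{X}$-isolated, then
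$$F(\mathsf{G})\le\epsilon\binom{n}{a}.$$
\end{theorem}

Taking $\mathcal{X}=\emptyset$ gives the result for matchings.

\begin{corollary}{\bf Perfect matchings}\label{cor:matching}\\
As $n\to\infty$ through the even integers, $F(\mathsf{M}_n)=o\big(\binom{n}{n/2}\big)$.
\end{corollary}

Next, let $\mathsf{T}_\ell$ be the tree obtained by attaching one leaf and $\ell-1$ paths of length two to a vertex $o$. It has $2\ell$ vertices and a perfect matching, so both of its sides have size $\ell$. It has $\ell-1$ edges that are $\{o\}$-isolated.

\begin{corollary}{\bf Trees with perfect matchings}\label{cor:tree}\\
As $\ell\to\infty$, $F(\mathsf{T}_\ell)=o\big(\binom{2\ell}{\ell}\big)$.
\end{corollary}

\begin{remark}
The number $m_0$ does not depend on $n$. In this generality the saving can only be a function of the number $m$ of isolated edges, and it is at most exponential in $m$. Indeed, the disjoint union of $K_{t,t}$ and $m$ edges has a code of size $\binom{2t}{t}\ge4^{-m}\binom{2t+2m}{t+m}$. Our proof uses the product Ramsey theorem, so the value of $m_0$ that it gives is enormous.
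\end{remark}

Theorem \ref{thm:main} is derived from the following inequality.

\begin{theorem}{\bf Packing inequality for states}\label{thm:packing}\\
Fix a red--blue coloring of the positions, and consider a finite list of sequences, each consisting of $r$ states. Suppose that any two members of the list have separated states in at least one coordinate. Then the weights of the members add up to at most $1$.
\end{theorem}

\section{Future Work}\label{sec:future}
The main open question is still the K\"orner--Malvenuto conjecture. Our proof uses the fact that a misplaced end of an isolated edge can collide only with the other end. Suppose instead that the ends $u$ and $v$ of an edge have private neighbors $u'$ and $v'$, as in a path. Reserve one blue position, and put $u$ there if $u$ is misplaced and $u'$ there otherwise. Do the same for $v$ and $v'$ with a red position. Then all four color patterns of the edge collide with each other, and no inequality like Theorem \ref{thm:packing} holds for a single edge. One would have to treat longer segments of the path.

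It would also be interesting to know whether $F(\mathsf{M}_n)\le(2-c)^n$ for some $c>0$, and whether Theorem \ref{thm:main} holds for components of any bounded size in place of isolated edges.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:packing}}
We assign vectors to states so that separated states receive orthogonal vectors, and then argue as in \cite{Lovasz}.

\subsubsection{States of type $\alpha$}
Consider a state of type $\alpha$ with $e=(P,Q)$. Let $z^+$ and $z^-$ be the second entries of $c^+$ and $c^-$. The first entry of a correct pair is red, while $Q$ is blue. So $e$ crosses a correct pair exactly when $P$ is the second entry of that pair. By \eqref{eq:self}, $P\in\{z^+,z^-\}$. Define
$$Z=\begin{cases} z^- & \text{if } z^+=P,\\ z^+ & \text{otherwise.}\end{cases}$$
We use bars for the corresponding data of a second state.

\begin{claim}\label{cl:alpha}
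If two states of type $\alpha$ are separated, then $Z=\bar P\ne P=\bar Z$. Moreover, $Z=Q$ or $\bar Z=\bar Q$.
\end{claim}

\begin{proof}
By (S1), $P=\bar Q$ or $Q=\bar P$. In both cases $P\ne\bar P$, because the two entries of a pair are distinct. Conditions (S2) and (S3) read
$$\big(P=\bar z^+\ \text{ or }\ \bar P=z^-\big)\qquad\text{and}\qquad\big(\bar P=z^+\ \text{ or }\ P=\bar z^-\big).$$
Suppose that $z^+=P$. Then (S3) gives $\bar z^-=P\neq\bar P$, and so $\bar z^+=\bar P$. Now (S2) gives $z^-=\bar P$. Thus $Z=z^-=\bar P$ and $\bar Z=\bar z^-=P$.

Suppose that $z^+\ne P$, so that $z^-=P$. Then (S2) gives $\bar z^+=P\ne\bar P$, and so $\bar z^-=\bar P$. Now (S3) gives $z^+=\bar P$. Thus $Z=z^+=\bar P$ and $\bar Z=\bar z^+=P$.

Finally, $P=\bar Q$ means $\bar Z=\bar Q$, and $Q=\bar P$ means $Z=Q$.
\end{proof}

\subsubsection{The vectors}
Take orthonormal vectors $\mathbf{o}$, $\mathbf{x}_i$ for the positions $i$, and $\mathbf{y}_{\{i,j\}}$ for the unordered pairs of positions. Let $s=\sqrt{3/5}$. To a state of type $\alpha$ assign
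\begin{equation}\label{eq:falpha}
\mathbf{f}=\begin{cases}
s(\mathbf{x}_P-\mathbf{x}_Q)+\frac{1}{\sqrt5}\,\mathbf{y}_{\{P,Q\}} & \text{if } Z=Q,\\[3pt]
\frac{1}{2s}(\mathbf{x}_P-\mathbf{x}_Z)-s\,\mathbf{x}_Q & \text{if } Z\ne Q.
\end{cases}
\end{equation}
In both cases the coefficient of $\mathbf{x}_Q$ is $-s$, and only blue positions occur. To a state of type $\gamma$ with $e=(P,Q)$ assign
$$\mathbf{f}=\frac1s(\mathbf{x}_P+\mathbf{x}_Q).$$

For type $\beta$ we use a symmetry. Reverse every ordered pair and exchange the two colors. This preserves crossing, correctness, states and separation. It exchanges the types $\alpha$ and $\beta$, and it preserves the type $\gamma$ together with its vector. To a state of type $\beta$ we assign the vector \eqref{eq:falpha} of its image.

\begin{claim}\label{cl:inner}
The vectors of two separated states satisfy $\langle\mathbf{f},\bar{\mathbf{f}}\rangle=-1$.
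\end{claim}

\begin{proof}
The colors show that a pair of type $\alpha$ cannot cross a pair of type $\beta$, and that two pairs of type $\gamma$ cannot cross. By the symmetry, only two cases remain.

\textbf{case 1)} \emph{The types are $\alpha$ and $\gamma$.} Here $P$ is blue and $\bar Q$ is red, so (S1) gives $Q=\bar P$. The vector $\mathbf{f}$ has coefficient $-s$ at $\mathbf{x}_{\bar P}$ and coefficient $0$ at $\mathbf{x}_{\bar Q}$. The inner product is $-s\cdot\frac1s=-1$.

\textbf{case 2)} \emph{Both types are $\alpha$.} By Claim \ref{cl:alpha} we may assume that $\bar Z=\bar Q$, and then $\bar e=(Z,P)$ with $Z\neq P$. Hence
$$\bar{\mathbf{f}}=s(\mathbf{x}_Z-\mathbf{x}_P)+\tfrac{1}{\sqrt5}\,\mathbf{y}_{\{P,Z\}}.$$
If $Z=Q$, the inner product is $-2s^2+\frac15=-1$. If $Z\ne Q$, then $P,Q,Z$ are distinct and the inner product is $-2s\cdot\frac1{2s}=-1$.
\end{proof}

\subsubsection{Completing the proof}
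For type $\alpha$ or $\beta$, the quantity $1+\|\mathbf{f}\|^2$ is $1+\frac65+\frac15=\frac{72}{30}$ in the first case of \eqref{eq:falpha}. In the second case it is at most $1+\frac56+\frac35=\frac{73}{30}$. For type $\gamma$ it is $1+\frac{10}{3}=\frac{13}{3}$. Therefore the unit vector
$$\boldsymbol{\phi}=\frac{\mathbf{o}+\mathbf{f}}{\sqrt{1+\|\mathbf{f}\|^2}}$$
has $\langle\mathbf{o},\boldsymbol{\phi}\rangle^2$ at least equal to the weight of the state. By Claim \ref{cl:inner}, separated states have orthogonal unit vectors.

To each member of the list assign the tensor product of the unit vectors of its $r$ states. These tensor products are orthonormal. The squared inner product of each of them with $\mathbf{o}^{\otimes r}$ is at least the weight of the member. Bessel's inequality for the unit vector $\mathbf{o}^{\otimes r}$ finishes the proof. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:main}}
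By \eqref{eq:Lambda} we can fix an even $r\geq2$ such that
\begin{equation}\label{eq:r}
\frac{\epsilon\,\Lambda^r}{3(r+1)(2r+1)^k}\ge2 .
\end{equation}
Let $h$ be sufficiently large in terms of $r$, and put $m_0=rh$. Choose disjoint sets $\mathcal{E}_1,\dots,\mathcal{E}_r$, each consisting of $h$ edges that are $\mathcal{X}$-isolated. An element $S=(S_1,\dots,S_r)$ of $\mathcal{E}_1\times\dots\times\mathcal{E}_r$ is called a \emph{transversal}. Suppose, for a contradiction, that there is a code $\mathcal{C}$ with $|\mathcal{C}|>\epsilon\binom na$.

\subsubsection{Words close to a random pattern}
Color a uniformly random set of $a$ positions red, and the other positions blue. Independently, \emph{mark} each position with probability $1/(2r+1)$. For a transversal $S$, let $\mathcal{C}_S$ be the set of words $\pi\in\mathcal{C}$ such that
\begin{itemize}
\item[(i)] each of the edges $S_1,\dots,S_r$ has a misplaced end, and no vertex outside these edges is misplaced;
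\item[(ii)] all vertices of $\mathcal{X}$ have marked positions, and all misplaced vertices have unmarked positions.
\end{itemize}
By (i), the sets $\mathcal{C}_S$ are pairwise disjoint. For $\pi\in\mathcal{C}_S$, let $\wt(\pi)$ be the product of the weights of the types of $\pi(S_1),\dots,\pi(S_r)$. Put
$$Y_S=\sum_{\pi\in\mathcal{C}_S}\wt(\pi).$$

\begin{claim}\label{cl:where}
Distinct words $\pi\in\mathcal{C}_S$ and $\sigma\in\mathcal{C}_T$ collide on $S_t$ or on $T_t$ for some $t$. Moreover, $|\mathcal{C}_S|\le4^r$.
\end{claim}

\begin{proof}
There are adjacent vertices $u,v$ with $\pi(u)=\sigma(v)$. They lie on opposite sides, so either $u$ is misplaced in $\pi$ or $v$ is misplaced in $\sigma$. By symmetry, assume the former. Then $u$ is an end of some $S_t$, and the position $\pi(u)$ is unmarked. By (ii) for $\sigma$, we have $v\notin\mathcal{X}$. Since $S_t$ is $\mathcal{X}$-isolated, $v$ is its other end.

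For the second statement, color the positions green or yellow independently and uniformly. With probability $4^{-r}$, a given word $\pi$ has $\pi(S_t)$ colored (green, yellow) for every $t$. Two words with this property collide on no $S_t$. So at most one word of $\mathcal{C}_S$ has it.
\end{proof}

Fix $\pi\in\mathcal{C}$ and $S$. Call $\tau\in\{\alpha,\beta,\gamma\}^r$ \emph{balanced} if $\alpha$ and $\beta$ occur equally often in it. Condition (i), together with prescribed types $\tau_t$ for the pairs $\pi(S_t)$, determines the color of every position. If $\tau$ is balanced, this coloring has exactly $a$ red positions, so it occurs with probability $1/\binom na$. Given this coloring, (ii) holds with probability at least
$$(2r+1)^{-k}\Big(1-\frac1{2r+1}\Big)^{2r}\ge\frac{1}{3(2r+1)^k}.$$

Let $\xi_1,\dots,\xi_r$ be independent, taking the values $1,-1,0$ with probabilities $w_\alpha/\Lambda$, $w_\beta/\Lambda$, $w_\gamma/\Lambda$. The sum $H=\xi_1+\dots+\xi_{r/2}$ is symmetric and takes at most $r+1$ values. By the Cauchy--Schwarz inequality,
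$$\sum_{\tau\text{ balanced}}\ \prod_{t=1}^r w_{\tau_t}=\Lambda^r\,\Pr[\xi_1+\dots+\xi_r=0]=\Lambda^r\sum_j\Pr[H=j]^2\ge\frac{\Lambda^r}{r+1}.$$
Summing over $\pi\in\mathcal{C}$ and using \eqref{eq:r}, we get $\mathbb{E}Y_S\ge2$ for every $S$.

From now on, fix the colors and the marks so that the average of $Y_S$ over all transversals is at least $2$. Since $Y_S\le|\mathcal{C}_S|\le4^r$, at least a fraction $4^{-r}$ of the transversals satisfy
\begin{equation}\label{eq:heavy}
Y_S>1 .
\end{equation}

\subsubsection{Making the collisions homogeneous}
Order each $\mathcal{E}_t$ linearly, and enumerate each $\mathcal{C}_S$ as $\pi_S^1,\dots,\pi_S^{L(S)}$. The \emph{comparison vector} of an ordered pair $(S,T)$ of transversals specifies, for every $t$, whether $S_t<T_t$, $S_t=T_t$ or $S_t>T_t$. The \emph{record} of $(S,T)$ consists of the following data:
\begin{itemize}
\item the numbers $L(S)$ and $L(T)$, and the type of $\pi_S^b(S_t)$ for all $b$ and $t$;
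\item for all $b\le L(S)$, $b'\le L(T)$, $t\in[r]$ and $i,j\in\{1,2\}$, whether the $i$-th entry of $\pi_S^b(S_t)$ equals the $j$-th entry of $\pi_T^{b'}(S_t)$;
\item the same information with the edge $T_t$ in place of the edge $S_t$.
\end{itemize}
By Claim \ref{cl:where}, the number of possible records is bounded in terms of $r$.

By Lemma \ref{lem:erdos}, we can pass to subsets of the $\mathcal{E}_t$, of any prescribed size $M$, such that \eqref{eq:heavy} holds for all of their transversals. Now take a two-element subset $\{g_t<g'_t\}$ of each of these sets. Color this choice by the list of the records of the $3^r$ pairs $(S,T)$ with
$$(S_t,T_t)\in\{(g_t,g'_t),\ (g_t,g_t),\ (g'_t,g_t)\}\qquad\text{for all }t.$$
The number of colors depends only on $r$. For a suitable $M$, Lemma \ref{lem:ramsey} gives four-element subsets on which this coloring is constant. These two applications determine $h$.

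Keep the three smallest edges of each four-element set. Each of them is the smaller element of some two-element subset. Within each $\mathcal{E}_t$, name them $1<2<3$. For transversals in $\{1,2,3\}^r$ we now have:
\begin{itemize}
\item[(H)] the record of $(S,T)$ depends only on the comparison vector of $(S,T)$.
\end{itemize}
In particular, $L(S)=L$ does not depend on $S$.

The next claim says that a collision in coordinate $t$ survives when the other coordinates are made equal.

\begin{claim}\label{cl:align}
Let $g\in\{S_t,T_t\}$, and suppose that $\pi_S^b$ and $\pi_T^{b'}$ collide on $g$. Obtain $S'$ and $T'$ from $S$ and $T$ by setting every coordinate other than the $t$-th equal to $2$. Then $\pi_{S'}^b$ and $\pi_{T'}^{b'}$ collide on $g$.
\end{claim}

\begin{proof}
For some $i\ne j$, the $i$-th entry of $\pi_S^b(g)$ equals the $j$-th entry of $\pi_T^{b'}(g)$. We change one coordinate $t'\ne t$ at a time and preserve this equality. The edge $g$ does not change.

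If $S_{t'}=T_{t'}$, we can set both to $2$ by (H). Suppose that $S_{t'}<T_{t'}$; the opposite case is symmetric. For $x\in\{1,2,3\}$, let $p(x)$ be the $i$-th entry of $\pi_S^b(g)$ after $S_{t'}$ is replaced by $x$. Let $p'(x)$ be the $j$-th entry of $\pi_T^{b'}(g)$ after $T_{t'}$ is replaced by $x$. By (H), $p(x)=p'(y)$ whenever $x<y$. Hence
$$p(2)=p'(3)=p(1)=p'(2),$$
as required.
\end{proof}

\subsubsection{From words to states}
Let $S^0=(2,\dots,2)$. Obtain $S^{t,+}$ and $S^{t,-}$ from $S^0$ by changing the $t$-th coordinate to $3$ and to $1$, respectively. For $b\le L$ and $t\in[r]$, define three pairs of positions, all taken at the same edge $S^0_t$:
$$e_t(b)=\pi^b_{S^0}(S^0_t),\qquad c^+_t(b)=\pi^b_{S^{t,+}}(S^0_t),\qquad c^-_t(b)=\pi^b_{S^{t,-}}(S^0_t).$$
By (i), the first of these pairs is not correct and the other two are correct.

Suppose that $\pi_S^b$ and $\pi_T^{b'}$ collide on $S_t$ or on $T_t$. Apply Claim \ref{cl:align}. Then use (H) to replace $(S_t,T_t)$ by a pair with the same order in which the colliding edge is $2$. We obtain
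\begin{align}
S_t=T_t\ &\Longrightarrow\ e_t(b)\bowtie e_t(b'),\label{eq:c1}\\
S_t<T_t\ &\Longrightarrow\ e_t(b)\bowtie c^+_t(b')\ \text{ or }\ e_t(b')\bowtie c^-_t(b),\label{eq:c2}\\
S_t>T_t\ &\Longrightarrow\ e_t(b')\bowtie c^+_t(b)\ \text{ or }\ e_t(b)\bowtie c^-_t(b').\label{eq:c3}
\end{align}
For example, if $S_t<T_t$, we use $(2,3)$ for a collision on $S_t$ and $(1,2)$ for a collision on $T_t$.

\emph{Each triple $(e_t(b),c^+_t(b),c^-_t(b))$ is a state.}
The words $\pi^b_{S^0}$ and $\pi^b_{S^{t,+}}$ are distinct, so by Claim \ref{cl:where} they collide in some coordinate $t'$. If $t'\ne t$, then \eqref{eq:c1} gives $e_{t'}(b)\bowtie e_{t'}(b)$. This is impossible, because the two entries of a pair are distinct. So $t'=t$, and \eqref{eq:c2} with $b'=b$ is exactly condition \eqref{eq:self}.

\emph{For $b\ne b'$, the states of $b$ and $b'$ are separated in some coordinate.}
Suppose not. Then, for every $t$, at least one of (S1), (S2), (S3) fails for the states of $b$ and $b'$ in coordinate $t$. Choose one that fails, and set $(S_t,T_t)$ equal to $(2,2)$, $(1,2)$ or $(2,1)$, respectively. By \eqref{eq:c1}--\eqref{eq:c3}, the words $\pi_S^b$ and $\pi_T^{b'}$ collide on none of the edges $S_t$, $T_t$. These words are distinct: if $S=T$ this holds because $b\ne b'$, and otherwise because $\mathcal{C}_S$ and $\mathcal{C}_T$ are disjoint. This contradicts Claim \ref{cl:where}.

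We have constructed $L$ sequences of $r$ states to which Theorem \ref{thm:packing} applies. The $b$-th sequence has weight $\wt(\pi^b_{S^0})$. Therefore $Y_{S^0}\le1$, which contradicts \eqref{eq:heavy}. \hfill$\blacksquare$

\appendices
\section{Two Classical Lemmas}\label{app}

\begin{lemma}[Erd\H{o}s \cite{Erdos}]\label{lem:erdos}
For all positive integers $r,M$ and every $\delta>0$, the following holds when $h$ is sufficiently large. If $\mathcal{E}_1,\dots,\mathcal{E}_r$ are sets of size $h$, then every subset of $\mathcal{E}_1\times\dots\times\mathcal{E}_r$ with at least $\delta h^r$ elements contains a product of $M$-element subsets of $\mathcal{E}_1,\dots,\mathcal{E}_r$.
\end{lemma}

\begin{lemma}[Product Ramsey theorem {\cite[Sec. 5.1]{GRS}}]\label{lem:ramsey}
For all positive integers $r,c$ there is an integer $M$ with the following property. If $\mathcal{I}_1,\dots,\mathcal{I}_r$ are sets of size $M$ and $\binom{\mathcal{I}_1}{2}\times\dots\times\binom{\mathcal{I}_r}{2}$ is colored with $c$ colors, then there are four-element sets $\mathcal{J}_t\subseteq\mathcal{I}_t$ such that $\binom{\mathcal{J}_1}{2}\times\dots\times\binom{\mathcal{J}_r}{2}$ is monochromatic.
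\end{lemma}

\begin{thebibliography}{12}
\bibitem{KM} J. K\"orner and C. Malvenuto, \emph{Pairwise colliding permutations and the capacity of infinite graphs,} SIAM J. Discrete Math., vol. 20, 2006, pp. 203--212.
\bibitem{Ellis} D. Ellis, \emph{Setwise intersecting families of permutations,} J. Combin. Theory Ser. A, vol. 119, 2012, pp. 825--849.
\bibitem{Brightwell} G. Brightwell, G. Cohen, E. Fachini, M. Fairthorne, J. K\"orner, G. Simonyi, and \'A. T\'oth, \emph{Permutation capacities of families of oriented infinite paths,} SIAM J. Discrete Math., vol. 24, 2010, pp. 441--456.
\bibitem{KMS} J. K\"orner, C. Malvenuto, and G. Simonyi, \emph{Graph-different permutations,} SIAM J. Discrete Math., vol. 22, 2008, pp. 489--499.
\bibitem{GKZ} L. Golowich, C. Kim, and R. Zhou, \emph{Maximum size of a family of pairwise graph-different permutations,} arXiv:1702.08579, 2017.
\bibitem{KS} I. Kov\'acs and D. Solt\'esz, \emph{Triangle-different Hamiltonian paths,} arXiv:1608.05237, 2016.
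\bibitem{Shannon} C. E. Shannon, \emph{The zero error capacity of a noisy channel,} IRE Trans. Inform. Theory, vol. 2, 1956, pp. 8--19.
\bibitem{Lovasz} L. Lov\'asz, \emph{On the Shannon capacity of a graph,} IEEE Trans. Inform. Theory, vol. 25, 1979, pp. 1--7.
\bibitem{BK} S. Bhandari and A. Khetan, \emph{Improved upper bound for the size of a trifferent code,} arXiv:2402.02390, 2024.
\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A combinatorial theorem,} J. London Math. Soc., vol. 25, 1950, pp. 249--255.
\bibitem{Erdos} P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs,} Israel J. Math., vol. 2, 1964, pp. 183--190.
\bibitem{GRS} R. L. Graham, B. L. Rothschild, and J. H. Spencer, \emph{Ramsey Theory,} 2nd ed., Wiley, 1990.
\end{thebibliography}

\end{document}
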